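\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\eins{{\mathbf 1}}
\def\eps{\varepsilon}
\def\Mob{\textsf{M\"ob}}
\def\SO{{\mathrm{SO}}}
\def\SU{{\mathrm{SU}}}
\def\wh{\widehat}
\def\PP{{\widetilde P}}
\def\MM{{\widetilde M}}
\def\KK{{\widetilde K}}
\def\UU{{\widetilde U}}
\def\HH{{\mathcal H}}
\def\GG{{\mathcal G}}
\def\LL{{\mathcal L}}
\def\VV{{\mathcal V}}
\def\ZZ{{\mathcal Z}}
\def\sP{{\mathsf P}}
\def\sK{{\mathsf K}}
\def\sT{{\mathsf T}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\Large\bf Helicity deformations of the scalar field:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morinelli and Rehren showed that a change of the momentum operators turns
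the complex massless scalar field into the free field of any integer
helicity, and they determined all such changes within a natural ansatz.
We give a short proof of their theorem. The coefficients are forced by one
sum rule for a tridiagonal matrix. They are realized by an explicit unitary
operator, which matches monomials on $\CC^2$ with spherical harmonics.
\end{abstract}
\parindent0mm
\parskip2mm

\section{Introduction}

A spacelike deformation keeps the symmetries of the time axis and replaces
the generators that move this axis. The main result of Morinelli and Rehren
\cite[Prop.~2.2]{MR} says that the massless representation of helicities
$\pm h$ arises in this way on a subspace of the one-particle space of the
complex scalar field. Their ansatz for the new momenta $\PP_k$ contains two
sequences of coefficients, and the conformal commutation relations fix these
up to signs.

The proof in \cite{MR} evaluates the commutators of the $\PP_k$ with the
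deformed special conformal generators, in each of the five channels from spin
$\ell$ to spin $\ell,\ell\pm1,\ell\pm2$, by tensor calculus for harmonic
polynomials. The mass-shell condition takes another calculation, and the
representation is identified with the help of a branching rule from
\cite{LMPR}. An intertwiner is found afterwards for $h=1$.

None of these steps is needed if one separates the energy from the direction
of the momentum. The deformation affects only the direction. For necessity,
we look at a single relation, the one between the boost and the momentum along
the third axis. It is a sum rule for a tridiagonal matrix, and it telescopes.
For sufficiency, we write down the intertwiner for every $h$ and test it on
highest weight vectors. The commutation relations, the mass-shell condition,
integrability and the equivalence class then follow together.

The tools are classical. The model on $L^2(\CC^2)$ is the ladder
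representation of Mack and Todorov \cite{MT}; its commutation relations are
instances of the Leibniz rule, and we verify them below. Polar coordinates in
this model amount to the Kustaanheimo--Stiefel map \cite{KS}, and the
resulting separation of variables is known from the Kepler problem with a
magnetic charge \cite{BB,MZ}. The angular functions are the spin-weighted
harmonics, see \cite{PQ} for their role as massless one-particle states.
Taking matrix elements of a double commutator is the device behind the
Thomas--Reiche--Kuhn sum rule. The theorem and the ansatz belong to
\cite{MR}; our contribution is the proof.

\section{Helicity deformations}

\subsection{Background}
\label{s:back}

The conformal group is $\SO_0(2,4)$. With $\eta=\mathrm{diag}(1,-1,-1,-1)$
and $X=P$ or $K$, the non-vanishing commutators of its generators are
\begin{equation}\label{LA}
\begin{gathered}
i[D,P_\mu]=P_\mu,\qquad i[D,K_\mu]=-K_\mu,\qquad
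i[P_\mu,K_\nu]=-2\eta_{\mu\nu}D+2M_{\mu\nu},\\
i[M_{\mu\nu},X_\rho]=\eta_{\mu\rho}X_\nu-\eta_{\nu\rho}X_\mu,\\
i[M_{\mu\nu},M_{\rho\tau}]=\eta_{\mu\rho}M_{\nu\tau}-\eta_{\nu\rho}M_{\mu\tau}
-\eta_{\mu\tau}M_{\nu\rho}+\eta_{\nu\tau}M_{\mu\rho}.
\end{gathered}
\end{equation}
We put $L_k=\frac12\eps_{kmn}M_{mn}$. The subgroup $\Mob\times\SO(3)$ that
preserves the time axis is generated by $P_0,D,K_0$ and the $L_k$.

Let $U_\lambda$ be Wigner's irreducible representation of the Poincar\'e group
with mass zero and helicity $\lambda$. Its conformal extension is unique up to
equivalence \cite{AF}. As in \cite{MR}, $U_{(h)}$ denotes the direct sum of
the extensions of $U_h$ and $U_{-h}$.

We shall use three textbook facts.

(a) \emph{Wigner--Eckart theorem} \cite[Ch.~5]{E}. Between irreducible
representations of $\SU(2)$ of spins $\ell$ and $\ell'$, a vector operator is
unique up to a factor. It vanishes if $|\ell-\ell'|>1$ or $\ell=\ell'=0$.

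(b) \emph{Harmonics on $S^3$} \cite[Ch.~12]{R}. The harmonic polynomials on
$\CC^2$ that are homogeneous of degree $r$ in $z$ and $s$ in $\bar z$ form an
irreducible $\SU(2)$-module of spin $\frac12(r+s)$. The space $L^2(S^3)$ is
the orthogonal sum of these modules. Every polynomial is a sum of harmonic
ones multiplied by powers of $z^*z$.

(c) \emph{Metaplectic representation} \cite[Ch.~4]{F}. The symmetrized real
quadratic forms in the position and momentum operators of $\RR^4=\CC^2$,
acting on Schwartz functions, are the generators of a unitary representation
of the double cover of the symplectic group. Polynomials times $e^{-z^*z}$ are
analytic vectors for each of them.

\subsection{Preliminaries about the two representations}
\label{s:prel}

The one-particle space of the complex scalar field is $\HH=\HH^+\oplus\HH^-$,
with charge $Q=\pm1$ on $\HH^\pm$. In polar coordinates $\vec p=p\,\vec n$,
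$$\HH^\pm=L^2(\RR_+,p\,dp)\otimes L^2(S^2).$$
All spheres carry their invariant probability measure. The $L_k$ are the usual
angular momentum operators on $S^2$. Let $E_\ell$ project onto spin $\ell$,
and let $C=\sum_kL_k^2=\sum_\ell c_\ell E_\ell$ with $c_\ell=\ell(\ell+1)$.
Then
\begin{equation}\label{scl}
P_0=p,\quad P_k=p\,n_k,\quad D=-i(p\partial_p+1),\quad
K_0=-p\partial_p^2-2\partial_p+p^{-1}C.
\end{equation}
(The improper vector $|Y\rangle_t$ of \cite{MR} is the wave function
$e^{ipt}Y(\vec p)$.) Consider wave functions $g(p)Y(\vec p)$, where $g$ is a
Schwartz function on $\RR$ and $Y$ is a harmonic homogeneous polynomial of
degree $\ell$. On these, $P_0$, $D$, $K_0$ replace $g$ by
\begin{equation}\label{rad}
pg,\qquad -i\big(pg'+(\ell+1)g\big),\qquad -pg''-2(\ell+1)g',
\end{equation}
respectively. The PCT operator $J$ conjugates wave functions and exchanges
$\HH^+$ with $\HH^-$. It commutes with $P_\mu,K_\mu,E_\ell$ and anticommutes
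with $M_{\mu\nu},D,Q$.

We turn to the ladder representation on
$$L^2(\CC^2)=L^2(\RR_+,p\,dp)\otimes L^2(S^3),\qquad p=z^*z,$$
where Lebesgue measure is suitably normalized. For $2\times2$ matrices $X=X^*$
and $A$, define on Schwartz functions
\begin{gather*}
\sP(X)=z^*Xz,\qquad
\sK(X)=-\sum\nolimits_{a,b}X_{ab}\,\partial_{z_a}\partial_{\bar z_b},\\
\sT(A)=\sum\nolimits_a\big((Az)_a\partial_{z_a}
+\overline{(Az)_a}\,\partial_{\bar z_a}\big)+\mathrm{Re}\,\mathrm{tr}A.
\end{gather*}
With the Pauli matrices $\sigma_k$, put
\begin{equation}\label{lad}
\begin{gathered}
\wh P_0=\sP(\eins),\qquad \wh P_k=\sP(\sigma_k),\qquad
\wh K_0=\sK(\eins),\qquad \wh K_k=-\sK(\sigma_k),\\
\wh D=-\tfrac i2\sT(\eins),\qquad \wh M_{0k}=-\tfrac i2\sT(\sigma_k),\qquad
\wh L_k=\tfrac i2\sT(i\sigma_k).
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{hopf}
\wh P_1+i\wh P_2=2\bar z_1z_2,\qquad \wh P_3=|z_1|^2-|z_2|^2,\qquad
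\sum\nolimits_k\wh P_k^2=\wh P_0^2.
\end{equation}
For an integer $\lambda$, let $\LL_\lambda\subset L^2(\CC^2)$ consist of the
functions with $f(e^{i\alpha}z)=e^{-2i\lambda\alpha}f(z)$. By (b),
\begin{equation}\label{dec}
\LL_\lambda=L^2(\RR_+,p\,dp)\otimes\bigoplus\nolimits_{\ell\geq|\lambda|}\ZZ_\ell,
\end{equation}
where $\ZZ_\ell$ is the spin-$\ell$ module of harmonic polynomials of bidegree
$(\ell-\lambda,\ell+\lambda)$. Let $\VV_\lambda$ be the span of the functions
$g(z^*z)Z(z)$ with $g$ Schwartz and $Z\in\ZZ_\ell$, $\ell\geq|\lambda|$.

\begin{lemma}\label{l:lad}
(i) The operators \eqref{lad} satisfy \eqref{LA}. On $g(z^*z)Z(z)$ with
$Z\in\ZZ_\ell$, the operators $\wh P_0,\wh D,\wh K_0$ act by
\eqref{rad}.\\[1mm]
(ii) The operators \eqref{lad} are essentially self-adjoint on $\VV_\lambda$.
They generate a true representation of $\SO_0(2,4)$ on $\LL_\lambda$ which
extends $U_\lambda$.
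\end{lemma}

Proof: (i) The $\sP$'s commute with each other, as do the $\sK$'s. The Leibniz
rule gives
\begin{align*}
[\sP(X),\sK(X')]&=\sT(X'X), & [\sT(A),\sP(X)]&=\sP(XA+A^*X),\\
[\sT(A),\sT(B)]&=\sT(BA-AB), & [\sT(A),\sK(X)]&=-\sK(AX+XA^*).
\end{align*}
Upon inserting $\sigma_k\sigma_l=\delta_{kl}\eins+i\eps_{klm}\sigma_m$, these
are the relations \eqref{LA}. Since $Z$ is harmonic of total degree $2\ell$,
we have $\sT(\eins)(gZ)=(2pg'+(2\ell+2)g)Z$ and
$\sum_a\partial_{z_a}\partial_{\bar z_a}(gZ)=(pg''+(2\ell+2)g')Z$. This is
\eqref{rad}.

(ii) By (c), the operators \eqref{lad} generate a unitary representation of
the universal cover of $\SO_0(2,4)$. It preserves $\LL_\lambda$, because the
phase rotations have the quadratic generator $\sT(i\eins)$, which commutes
with \eqref{lad}. By (b) and (c), $\VV_\lambda$ contains a set of analytic
vectors that is dense in $\LL_\lambda$, so it is a core for each generator.

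The fundamental group of $\SO_0(2,4)$ is generated by the $2\pi$-rotations in
$\SO(2)$ and $\SO(4)$, with generators $\frac12(P_0+K_0)$ and $L_3$. The
spectrum of $\wh L_3$ is integer by \eqref{dec}. The harmonic oscillator
$\frac12(\wh P_0+\wh K_0)$ has the eigenvalue $1+\frac n2$ on Hermite
functions of degree $n$, and the functions in $\LL_\lambda$ are even. Thus
both rotations act trivially.

Finally, $z\mapsto(z^*z,z^*\vec\sigma z)$ maps $\CC^2\setminus\{0\}$ onto the
forward light cone, with the phase orbits as fibres, and
$S\in\mathrm{SL}(2,\CC)$ acts by $f(z)\mapsto f(S^{-1}z)$. So $\LL_\lambda$
consists of the sections of a line bundle over the cone, and an element of the
little group, $Sz=e^{i\alpha}z$, acts on the fibre by $e^{2i\lambda\alpha}$.
This is Wigner's definition of $U_\lambda$. \qed

\subsection{Main result}
\label{s:main}

Fix an integer $h\geq0$, and let
$\HH^{(h)}=\bigoplus_{\ell\geq h}E_\ell\HH=\GG\oplus\GG$, where
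$$\GG=L^2(\RR_+,p\,dp)\otimes\bigoplus\nolimits_{\ell\geq h}E_\ell L^2(S^2).$$
For real numbers $a_\ell,b_\ell$ ($\ell\geq h$), the ansatz of \cite{MR} is
\begin{gather}
\PP_k=\sum_{\ell\geq h}a_\ell\,(E_{\ell+1}P_kE_\ell+E_\ell P_kE_{\ell+1})
+\sum_{\ell\geq h}b_\ell\,Q\,\eps_{kmn}P_0M_{mn}E_\ell,\label{PP}\\
2\MM_{0k}=i[K_0,\PP_k],\qquad \KK_k=-i[K_0,\MM_{0k}].\label{KK}
\end{gather}
If $h=0$, the coefficient $b_0$ multiplies the zero operator. We then discard
it, and all conditions on $b_\ell$ (or $\beta_\ell$ below) refer to
$\ell\geq1$.

Let $\VV\subset\GG$ be the span of the wave functions $g(p)Y(\vec p)$ of
Sect.~\ref{s:prel} with $\ell\geq h$. As in \cite{MR}, relations among
generators are meant on these vectors. The domain $\VV\oplus\VV$ is invariant
under $P_0,D,K_0,L_k$. It is also invariant under $\PP_k$, which supplies a
factor $p$ and raises the spin by at most one.

\begin{proposition}[Morinelli--Rehren]\label{p:main}
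(i) $J$ commutes with $\PP_k$ and $\KK_k$, and anticommutes with
$\MM_{0k}$.\\[1mm]
(ii) The operators $\PP_k,\MM_{0k},\KK_k$ and $P_0,D,K_0,M_{kl}$ obey
\eqref{LA} on $\HH^{(h)}$ if and only if
\begin{equation}\label{ab}
a_\ell^2=\frac{(\ell+1)^2-h^2}{(\ell+1)^2},\qquad
b_\ell^2=\frac{h^2}{4\ell^2(\ell+1)^2},
\end{equation}
and the sign of $b_\ell$ does not depend on $\ell$.\\[1mm]
(iii) In this case, $\sum_k\PP_k^2=P_0^2$.\\[1mm]
(iv) In this case, the generators are essentially self-adjoint and integrate
to a true representation $\UU$ of the conformal group, which is unitarily
equivalent to $U_{(h)}$.
\end{proposition}

Proof: $J$ commutes with $E_\ell$, $P_\mu$ and the products $QM_{mn}$, hence
with $\PP_k$. As $J$ is antilinear and commutes with $K_0$, each application
of $i[K_0,\,\cdot\,]$ reverses the sign. This proves (i).

For the other claims we treat the two charges separately. On the copy of $\GG$
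with $Q=\pm1$, we have $\PP_k=pN_k$ with the purely angular operator
\begin{equation}\label{N}
N_k=\sum_{\ell\geq h}a_\ell\,(E_{\ell+1}n_kE_\ell+E_\ell n_kE_{\ell+1})
+\sum_{\ell\geq h}\beta_\ell\,L_kE_\ell,\qquad \beta_\ell=\pm2b_\ell.
\end{equation}
The conditions in (ii) say that
\begin{equation}\label{coef}
a_\ell^2=1-\frac{h^2}{(\ell+1)^2},\qquad
\beta_\ell=\frac{\lambda}{\ell(\ell+1)}\qquad
\hbox{for a fixed }\lambda\in\{h,-h\},
\end{equation}
where the two charges have opposite $\lambda$. There is one lemma for each
direction.

\begin{lemma}\label{l:sum}
The relation $i[\MM_{03},\PP_3]=P_0$ implies \eqref{coef}.
\end{lemma}

Proof of the Lemma: Write $N=N_3$. By \eqref{KK}, the relation reads
$[[K_0,pN],pN]=-2p$. By \eqref{scl}, its left-hand side equals
$-2pN^2+p\,[[C,N],N]$. Thus
$$N^2-\tfrac12[[C,N],N]=\eins.$$
Fix an eigenvalue $m$ of $L_3$. On the spherical harmonics $Y_{\ell m}$,
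$\ell\geq\max(h,|m|)$, this is the sum rule
\begin{equation}\label{sum}
\sum\nolimits_j\Big(1+c_j-\frac{c_\ell+c_{\ell'}}2\Big)N_{\ell'j}N_{j\ell}
=\delta_{\ell'\ell}.
\end{equation}
The matrix $N$ is symmetric and tridiagonal. The standard matrix elements of
$n_3=\cos\theta$ give
$$N_{\ell\ell}=m\beta_\ell,\qquad
N_{\ell+1,\ell}=a_\ell\sqrt{\frac{(\ell+1)^2-m^2}{(2\ell+1)(2\ell+3)}}.$$
For $\ell'=\ell$, the terms $j=\ell+1,\ell,\ell-1$ in \eqref{sum} have the
weights $2\ell+3$, $1$, $-(2\ell-1)$. With $a_{h-1}:=0$, we get
$$\big((\ell+1)^2-m^2\big)a_\ell^2+(2\ell+1)m^2\beta_\ell^2
-(\ell^2-m^2)a_{\ell-1}^2=2\ell+1.$$
At $m=0$ this telescopes to $(\ell+1)^2a_\ell^2=(\ell+1)^2-h^2$; in particular
$a_\ell\neq0$. At $m=\ell$ it says $a_\ell^2+\ell^2\beta_\ell^2=1$, hence
$\ell(\ell+1)|\beta_\ell|=h$.

For $\ell'=\ell+1$ and $m=\ell\geq1$, the terms $j=\ell+1,\ell$ have the
weights $\ell+2$, $-\ell$. Dividing by $mN_{\ell+1,\ell}\neq0$, we find
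$(\ell+2)\beta_{\ell+1}=\ell\beta_\ell$. So the sign of $\beta_\ell$ is
constant. \qed

\begin{lemma}\label{l:uni}
Assume \eqref{coef}. There is a unitary $W:\LL_\lambda\to\GG$ with
$W\VV_\lambda=\VV$ that takes $\wh P_0,\wh D,\wh K_0,\wh L_k$ to
$P_0,D,K_0,L_k$, and $\wh P_k,\wh M_{0k},\wh K_k$ to $\PP_k,\MM_{0k},\KK_k$.
\end{lemma}

Proof of the Lemma: For $\ell\geq h$, the spin-$\ell$ modules $\ZZ_\ell$ and
$E_\ell L^2(S^2)$ have the highest weight vectors
$$Z_\ell=\frac{\bar z_1^{\,\ell+\lambda}\,z_2^{\,\ell-\lambda}}
{\sqrt{(\ell+\lambda)!\,(\ell-\lambda)!}},\qquad
Y_\ell=\frac{(n_1+in_2)^\ell}{2^\ell\,\ell!}.$$
Both $u=|z_1|^2$ on $S^3$ and $u=\frac12(1+n_3)$ on $S^2$ are uniformly
distributed in $[0,1]$. Therefore Euler's integral
\begin{equation}\label{beta}
\int_0^1u^r(1-u)^s\,du=\frac{r!\,s!}{(r+s+1)!}
\end{equation}
gives $\|Z_\ell\|^2=\|Y_\ell\|^2=1/(2\ell+1)!$. Choose signs $s_\ell$ with
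$s_\ell s_{\ell+1}=\mathrm{sign}\,a_\ell$. Let $w$ be the rotation-equivariant
unitary between the angular factors of $\LL_\lambda$ and $\GG$ with
\begin{equation}\label{W}
wZ_\ell=s_\ell Y_\ell,\qquad\hbox{and put}\quad W=\eins\otimes w.
\end{equation}
A homogeneous polynomial of degree $2\ell$ on $\CC^2$ and one of degree $\ell$
in $\vec p$ have the same radial factor $p^\ell$. So $W$ maps $g(z^*z)Z(z)$ to
a function $g(p)Y(\vec p)$ with the same $g$ and $\ell$. Hence
$W\VV_\lambda=\VV$, and by Lemma~\ref{l:lad}(i), $W$ takes
$\wh P_0,\wh D,\wh K_0,\wh L_k$ to $P_0,D,K_0,L_k$.

Next, $\wh P_k=p\,\nu_k$, where $\nu_k$ is multiplication by $z^*\sigma_kz$ on
$S^3$. We claim that $w\nu_kw^*=N_k$. Both sides are symmetric vector
operators. By (a), it is enough to compare, for each $\ell$, one matrix element
$\ell\to\ell+1$ that does not vanish for $\vec n$, and one matrix element
$\ell\to\ell$ ($\ell\geq1$) that does not vanish for $\vec L$. By
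\eqref{hopf},
$$(\nu_1+i\nu_2)Z_\ell=2\sqrt{(\ell+1)^2-h^2}\;Z_{\ell+1},\qquad
(n_1+in_2)Y_\ell=2(\ell+1)\,Y_{\ell+1}.$$
The ratio of the two factors is $|a_\ell|$, and \eqref{W} supplies the sign of
$a_\ell$. Moreover $\nu_3=2u-1$, so \eqref{beta} gives
$$\frac{(Z_\ell,\nu_3Z_\ell)}{\|Z_\ell\|^2}
=2\,\frac{\ell+\lambda+1}{2\ell+2}-1=\frac\lambda{\ell+1}
=\ell\beta_\ell=\frac{(Y_\ell,N_3Y_\ell)}{\|Y_\ell\|^2}.$$
This proves the claim, and $W\wh P_kW^*=\PP_k$. By \eqref{LA}, $\wh M_{0k}$
and $\wh K_k$ arise from $\wh K_0$ and $\wh P_k$ through the commutators
\eqref{KK}. Hence they are taken to $\MM_{0k}$ and $\KK_k$. \qed

We can now finish the proof of the Proposition. The relation in
Lemma~\ref{l:sum} is one of the relations \eqref{LA}, so the conditions in
(ii) are necessary. If they hold, we apply Lemma~\ref{l:uni} to both charges.
This gives a unitary $\LL_h\oplus\LL_{-h}\to\HH^{(h)}$ that takes the fifteen
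operators \eqref{lad} to the fifteen operators in (ii). The relations
\eqref{LA} now follow from Lemma~\ref{l:lad}(i), statement (iii) from
\eqref{hopf}, and statement (iv) from Lemma~\ref{l:lad}(ii). \qed

In \cite{MR}, $U_{(h)}$ is called irreducible. Since $Q$ commutes with $\UU$,
this has to be read as follows. Each charge sector is irreducible, because
$U_{\pm h}$ is. For $h>0$ the two sectors are inequivalent and are exchanged
by $J$, so $\UU$ and $J$ together act irreducibly.

\section{Summary}

In polar coordinates, the M\"obius generators act on the spin-$\ell$ states of
every integer helicity by the same formulae \eqref{rad}. The helicity shows
only in the range $\ell\geq h$ and in the direction of the momentum. The
coefficient $a_\ell$ is a ratio of normalization constants of monomials, and
$b_\ell$ is given by a mean value on $S^3$.

The proof gives somewhat more than the Proposition. Within the ansatz, the
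single relation $i[\MM_{03},\PP_3]=P_0$ implies the whole conformal algebra.
Formula \eqref{W} implements the deformation unitarily for every $h$, which
was done for $h=1$ in \cite[Sect.~2.6]{MR}. Finally, $W$ identifies the
restriction of $U_{(h)}$ to $\Mob\times\SO(3)$ with the part $\ell\geq h$ of
the scalar representation. This is the branching rule of \cite{LMPR} for
integer helicity, which here is a consequence rather than an input.

\end{document}
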